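\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\forces}{\Vdash}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Nonamalgamable extensions with wide projections]
{A short construction of nonamalgamable extensions with wide projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Habi\v{c}, Weng, and Zhang on nonamalgamable forcing extensions by posets with wide projections, including its intersection property.
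The proof also removes the bound on the number of posets.
\end{abstract}

\maketitle

\section{Introduction}

Fix a countable transitive model \(M\) of ZFC.
Its \emph{generic multiverse} consists of the models that can be reached from \(M\) in finitely many steps, each passing to a forcing extension or to a ground.
We are concerned with which families of extensions of \(M\) have an upper bound there.

\begin{definition}
A family of forcing extensions of \(M\) \emph{amalgamates} if some model in the generic multiverse includes all of its members.
\end{definition}

All models in the multiverse have the same ordinals, so none of them contains a real coding a well-order of type \(\mathrm{Ord}^M\).
Reals lying outside all of these models are called \emph{catastrophic}.
The usual way to prevent amalgamation is to build generics from which, taken together, such a real can be recovered.

For Cohen reals this method goes back to Mostowski \cite{Mos76}.
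Hamkins \cite[Theorem 8]{Ham16} adapted it to the following class of posets.

\begin{definition}
A poset \(\P\) is \emph{wide} if each of its conditions has an antichain of size \(|\P|\) below it.
\end{definition}

The patterns of amalgamation to be realized are specified by forbidden finite sets.

\begin{definition}
Let \(I\in M\), and let \(\mathcal{B}\in M\) be a collection of finite subsets of \(I\), each with at least two elements.\footnote{This is the standing convention of \cite{HHKVW19}, also used in \cite{HWZ25}. It says that \(\A\) contains \(\emptyset\) and all singletons, which is necessary because a single extension always amalgamates.}
The family \(\A\) \emph{defined in \(M\) by the finite obstacles} \(\mathcal{B}\) consists of all \(A\subseteq I\) in \(M\) that include no member of \(\mathcal{B}\).
\end{definition}

Habi\v{c}, Hamkins, Klausner, Verner, and Williams \cite[Theorem 3.2]{HHKVW19} realized these patterns with wide posets, while also controlling the intersections of the extensions.
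Habi\v{c}, Weng, and Zhang then showed that the posets need only add generics for wide posets.

\begin{theorem}[{\cite[Theorem 19]{HWZ25}}]
\label{thm:HWZ}
Let \(\A\) be defined in \(M\) by finite obstacles on \(I\).
In \(M\), let \(\langle \Q_i,\P_i : i\in I\rangle\) be posets such that the \(\P_i\) are wide and have a common size \(\kappa\geq |I|\), and each \(\Q_i\) adds a generic for \(\P_i\).
Form products with supports in any fixed ideal of \(M\) on \(I\) containing the finite sets.
Then there are \(M\)-generic filters \(G_i\subseteq\Q_i\) such that:
\begin{enumerate}
\item for \(A\in\A\), the product \(G_A=\prod_{i\in A}G_i\) is \(M\)-generic for \(\Q_A=\prod_{i\in A}\Q_i\);
\item for \(B\subseteq I\) with \(B\in M\setminus\A\), the family \(\{M[G_i] : i\in B\}\) does not amalgamate;
\item for \(A,A'\in\A\), we have \(M[G_A]\cap M[G_{A'}]=M[G_{A\cap A'}]\).
\end{enumerate}
\end{theorem}

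The difficulty lies in combining (2) with (3).
To make a \(\Q_A\)-name differ from a \(\Q_{A'}\)-name, one must work on \(A\cup A'\), which may include an obstacle, and the right extension on \(A\) depends on what is done afterwards on \(A'\).
The proof in \cite{HWZ25} makes a tentative extension and sometimes retracts it.
This leads to four cases, which the decoding must tell apart using three marker symbols and a sequence of coding points.
All of this is carried out with tagged conditions, which track projections to the Boolean completions of the \(\P_i\).

Our proof needs none of these devices and repeats one step throughout.
We view each generic as storing messages at \(\kappa\) many addresses, and make two observations:
\begin{enumerate}[label=(\alph*)]
\item Any \emph{two} conditions have a common address at which any message can still be written.
We can therefore announce the next address first and choose between two extensions on \(A\) later.
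Nothing is retracted, and the decoding never needs to know which choice was made.
\item An announced address can be left blank until its coordinate is next needed.
Decoding then amounts to following a linked list.
\end{enumerate}
The hypothesis \(\kappa\geq|I|\) also turns out to be unnecessary when \(\kappa\) is infinite.

The other ingredients are known.
Using a large antichain in one coordinate to record part of a real, together with the place to look in another coordinate, is Hamkins' idea \cite[Theorem 8]{Ham16}.
The enumeration of requirements and the coding on growing finite sets of coordinates follow \cite{HHKVW19,HWZ25}.
Our treatment of intersections is a form of the splitting argument in \cite[Theorem 2.7 and Lemma 2.9]{HHKVW19}, which is familiar from the construction of minimal and exact pairs of Turing degrees \cite{KP54,Spe56}.

Section~\ref{sec:background} proves two routine lemmas on products, and then observation (a).
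Section~\ref{sec:main} contains the construction.
We assume only the basic theory of forcing.

\section{Background and notation}
\label{sec:background}

\subsection{Products and notation}

Posets have largest elements, forcing relations are computed in \(M\), and checks are omitted from canonical names.
In this subsection we fix posets \(\langle\Q_i : i\in I\rangle\in M\) and an ideal of \(M\) on \(I\), possibly improper, containing the finite sets.
The letters \(A\) and \(A'\) denote subsets of \(I\) in \(M\).

\begin{notation}
We write \(\Q_A\) for the product of the \(\Q_i\), \(i\in A\), formed in \(M\) with supports in the ideal.
For filters \(G_i\subseteq\Q_i\) we put
\[
G_A=\{q\in\Q_A : q(i)\in G_i\text{ for all }i\in A\}.
\]
For \(q,r\in\Q_I\), the notation \(r\leq_A q\) means that \(r\leq q\) and \(r\) agrees with \(q\) outside \(A\).
\end{notation}

Changing finitely many coordinates of a condition yields a condition, as does replacing its restriction to \(A\) by an element of \(\Q_A\).
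The first lemma is needed only because supports may be infinite.

\begin{lemma}
\label{lem:product}
Let \(q_0\geq q_1\geq\cdots\) be conditions in \(\Q_I\), and let \(G_i\) be the filter generated by the \(q_n(i)\).
If every dense open subset of \(\Q_A\) in \(M\) contains some \(q_n\rest A\), then \(G_A\) is an \(M\)-generic filter.
\end{lemma}

\begin{proof}
The conditions \(q_n\rest A\) generate a generic filter included in \(G_A\).
We show that it contains every \(r\in G_A\).
Two conditions that are compatible in each coordinate have a common extension supported on the union of their supports.
Hence
\[
\{s\in\Q_A : s\leq r\text{, or }s(i)\perp r(i)\text{ for some }i\in A\}
\]
is dense open and contains some \(q_n\rest A\).
As \(q_n(i)\) and \(r(i)\) both lie in \(G_i\) for every \(i\in A\), we must have \(q_n\rest A\leq r\).
\end{proof}

\begin{definition}
Let \(\sigma\in M\) be a \(\Q_A\)-name and let \(q\in\Q_I\).
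An \emph{\((A,A')\)-split of \(\sigma\) below \(q\)} consists of conditions \(r^0,r^1\leq_A q\) and an ordinal \(\xi\in M\) such that
\[
r^0\rest A'=r^1\rest A',\qquad
r^0\rest A\forces\xi\notin\sigma,\qquad
r^1\rest A\forces\xi\in\sigma.
\]
\end{definition}

\begin{lemma}
\label{lem:split}
Suppose that \(G_A\) is \(M\)-generic, \(q\rest A\in G_A\), and \(y=\sigma^{G_A}\) is a set of ordinals.
If there is no \((A,A')\)-split of \(\sigma\) below \(q\), then \(y\in M[G_{A\cap A'}]\).
\end{lemma}

\begin{proof}
Put \(C=A\cap A'\).
The filter \(G_C\) is generic, being a factor of \(G_A\).
It suffices to show that, for ordinals \(\xi\in M\),
\[
\xi\in y\iff\text{some \(r\leq q\rest A\) with \(r\rest C\in G_C\) forces \(\xi\in\sigma\)},
\]
since this defines \(y\) in \(M[G_C]\).
If \(\xi\in y\), such an \(r\) can be found in \(G_A\).
Conversely, suppose that \(r\) is as on the right but \(\xi\notin y\).
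Take \(r'\leq q\rest A\) in \(G_A\) forcing \(\xi\notin\sigma\).
The restrictions \(r'\rest C\) and \(r\rest C\) lie in \(G_C\), so we may strengthen \(r'\) and \(r\) on \(C\) to make them agree there.
Filling in both with the values of \(q\) outside \(A\) gives a split, which is a contradiction.
\end{proof}

\subsection{Free addresses}

In this subsection we work in \(M\).
As in \cite{HWZ25}, to say that \(\Q\) \emph{adds a generic} for \(\P\) means that some \(\Q\)-name \(\dot H\) is forced to be a filter on \(\P\) generic over the ground model.
This holds, in particular, when \(\Q\) projects to \(\P\).

\begin{definition}
Let \(\dot f\) be a \(\Q\)-name for a partial function from \(\kappa\) to a ground model set \(X\).
An \emph{address} \(\alpha<\kappa\) is \emph{free} for \(q\in\Q\) if, for every \(x\in X\), some extension of \(q\) forces \(\dot f(\alpha)=x\).
\end{definition}

The next lemma is our only use of the wide posets.

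\begin{lemma}
\label{lem:free}
Suppose that \(\Q\) adds a generic for a wide poset \(\P\) of infinite size \(\kappa\), and let \(|X|=\kappa\).
There is a \(\Q\)-name \(\dot f\) for a partial function from \(\kappa\) to \(X\) such that any two conditions of \(\Q\) have a common free address.
\end{lemma}

\begin{proof}
Let \(\dot H\) name the generic for \(\P\).
Below each \(p\in\P\) fix pairwise incompatible conditions \(w(p,x)\), for \(x\in X\).
List the ordered pairs of incompatible conditions of \(\P\) as \((p^0_\alpha,p^1_\alpha)\), for \(\alpha<\kappa\).
Define \(\dot f\) by
\[
\dot f(\alpha)=x\iff w(p^0_\alpha,x)\in\dot H\ \text{ or }\ w(p^1_\alpha,x)\in\dot H.
\]
For fixed \(\alpha\) the conditions \(w(p^k_\alpha,x)\) are pairwise incompatible, so \(\dot f\) names a partial function.

Let \(q^0,q^1\in\Q\).
For \(k<2\), the set \(\{p\in\P : q^k\forces p\notin\dot H\}\) is not dense, because \(q^k\) forces that \(\dot H\) misses it.
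So there is a \(p^k\) such that every \(p\leq p^k\) is forced into \(\dot H\) by some extension of \(q^k\).
We may assume that \(p^0\perp p^1\); otherwise replace them by two incompatible conditions below a common extension.
The address \(\alpha\) of the pair \((p^0,p^1)\) is then free for both \(q^0\) and \(q^1\), since \(w(p^k,x)\leq p^k\) for all \(x\).
\end{proof}

\section{Nonamalgamable extensions from wide projections}
\label{sec:main}

We prove Theorem~\ref{thm:HWZ} in the following form, with no restriction on the size of \(I\).

\begin{theorem}
\label{thm:main}
Let \(\A\) be defined in \(M\) by finite obstacles on \(I\).
In \(M\), let \(\kappa\) be an infinite cardinal and let \(\langle\Q_i : i\in I\rangle\) be posets, each adding a generic for a wide poset of size \(\kappa\).
Form products with supports in any fixed ideal of \(M\) on \(I\) containing the finite sets.
Then for every \(z\colon\omega\to2\) there are \(M\)-generic filters \(G_i\subseteq\Q_i\) such that:
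\begin{enumerate}
\item\label{it:generic} for \(A\in\A\), the filter \(G_A\) is \(M\)-generic for \(\Q_A\);
\item\label{it:code} for every obstacle \(B\), any transitive model of ZFC that includes \(M[G_i]\) for all \(i\in B\) contains \(z\);
\item\label{it:meet} for \(A,A'\in\A\), we have \(M[G_A]\cap M[G_{A'}]=M[G_{A\cap A'}]\).
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:HWZ} follows by taking \(z\) catastrophic, since every subset of \(I\) in \(M\setminus\A\) includes an obstacle.\footnote{If \(\kappa\) is finite in Theorem~\ref{thm:HWZ}, there is nothing to prove. Looking below a minimal condition shows that a finite wide poset has one element, so \(|I|\leq1\) and any generic will do.}

\begin{proof}
Let \(X\) be the set of pairs \((b,t)\), where \(b\) is a finite partial function from \(\omega\) to \(\kappa\) and \(t\) is a finite binary sequence.
This set belongs to \(M\) and has size \(\kappa\) there.
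For each \(i\in I\), let \(\dot f_i\) be the \(\Q_i\)-name given by Lemma~\ref{lem:free}.
Freeness in coordinate \(i\) will refer to \(\dot f_i\).

A \emph{task} is a triple \((A,D,\sigma)\in M\), where \(A\in\A\), the set \(D\subseteq\Q_A\) is dense open, and \(\sigma\) is a \(\Q_A\)-name.
Working outside the countable model \(M\), list the tasks as \((A_n,D_n,\sigma_n)\), for \(n<\omega\), so that every ordered pair of tasks occurs infinitely often as a pair of consecutive terms.
Fix also an injection \(e\colon I\to\omega\), and define the finite sets
\[
J_n=\{i\in I\setminus A_n : e(i)<n\}.
\]

We build conditions \(q_0\geq q_1\geq\cdots\) in \(\Q_I\) and functions \(a_n\colon J_n\to\kappa\) such that
\begin{equation}
\label{eq:free}
a_n(i)\text{ is free for }q_n(i)\text{ whenever }i\in J_n.
\tag{\(*\)}
\end{equation}
The \(n\)th \emph{message} lists these addresses, indexed by way of \(e\), together with \(n\) bits of \(z\):
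\[
x_n=(a_n\circ e^{-1},\,z\rest n)\in X.
\]
Let \(q_0\) be the largest condition and let \(a_0=\emptyset\).
Given \(q_n\) and \(a_n\), proceed as follows.

\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item\label{st:split} \emph{Split.}
Let \((r^0,r^1,\xi)\) be an \((A_n,A_{n+1})\)-split of \(\sigma_n\) below \(q_n\); if none exists, put \(r^0=r^1=q_n\) and \(\xi=0\).
Note that \(r^0\) and \(r^1\) agree with each other on \(A_{n+1}\), and with \(q_n\) on \(J_n\).

\item\label{st:address} \emph{Announce.}
For each \(i\in J_{n+1}\) choose an address \(a_{n+1}(i)\) free for both \(r^0(i)\) and \(r^1(i)\).
When \(i\) also lies in \(J_n\), keep \(a_{n+1}(i)=a_n(i)\), as \eqref{eq:free} allows.
This determines \(x_{n+1}\).

\item\label{st:write} \emph{Write.}
Using \eqref{eq:free}, extend the common restriction \(r^0\rest A_{n+1}=r^1\rest A_{n+1}\) on finitely many coordinates to a condition \(s\in\Q_{A_{n+1}}\) with
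\[
s(i)\forces\dot f_i(a_n(i))=x_{n+1}\quad\text{for all }i\in J_n\cap A_{n+1}.
\]
Strengthen \(s\) further so that it lies in \(D_{n+1}\) and decides whether \(\xi\in\sigma_{n+1}\).

\item\label{st:choose} \emph{Choose.}
Let \(k=0\) if \(s\forces\xi\in\sigma_{n+1}\), and \(k=1\) otherwise.
Let \(q_{n+1}\) agree with \(s\) on \(A_{n+1}\) and with \(r^k\) elsewhere.
\end{enumerate}

We have \(q_{n+1}\leq r^k\leq q_n\).
Since \(q_{n+1}\) agrees with \(r^k\) on \(J_{n+1}\), step \ref{st:address} preserves \eqref{eq:free} whichever \(k\) was chosen.
This completes the recursion.
Let \(G_i\) be the filter generated by the \(q_n(i)\).

Property (\ref{it:generic}) follows from Lemma~\ref{lem:product}, because \(q_{n+1}\rest A_{n+1}\in D_{n+1}\) for all \(n\).
In particular, each \(G_i\) is generic, as \(\{i\}\in\A\).
Let \(f_i\in M[G_i]\) be the value of \(\dot f_i\).

For property (\ref{it:code}), we first observe that
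\begin{equation}
\label{eq:link}
\text{if }i\in J_n\text{, then }f_i(a_n(i))=x_m\text{ for some }m>n.
\tag{\(**\)}
\end{equation}
Indeed, since \(\{i\}\in\A\), there is a least \(m>n\) with \(i\in A_m\).
Then \(i\) belongs to each of \(J_n,\dots,J_{m-1}\), so \(a_{m-1}(i)=a_n(i)\) by \ref{st:address}.
As \(i\in J_{m-1}\cap A_m\), step \ref{st:write} writes \(x_m\) at this address.

Now let \(B\) be an obstacle and let \(N\) be a model as in (\ref{it:code}).
Define a partial function \(F\) from \(X\) to \(X\) by
\[
F(b,t)=f_i\bigl(b(e(i))\bigr),\quad\text{where \(i\in B\) and \(e(i)=\min(e[B]\cap\dom b)\)}.
\]
This uses only \(X\), the finite function \(e\rest B\), and the finitely many \(f_i\) for \(i\in B\), so \(F\in N\).
For every \(n>\max e[B]\), the set \(B\cap J_n=B\setminus A_n\) is nonempty, because \(A_n\) includes no obstacle.
Thus \eqref{eq:link} gives \(F(x_n)=x_m\) for some \(m>n\).
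Starting from one such \(x_n\) and iterating \(F\) inside \(N\), we obtain an infinite subsequence of the messages.
The union of their second components is \(z\), so \(z\in N\).

For property (\ref{it:meet}), write \(W=M[G_{A\cap A'}]\), which is clearly included in both \(M[G_A]\) and \(M[G_{A'}]\).
Let \(y\) belong to both of these models, and assume first that \(y\) is a set of ordinals.
By the choice of our list there is an \(n\) such that \(A_n=A\), \(A_{n+1}=A'\), and
\[
\sigma_n^{G_A}=y=\sigma_{n+1}^{G_{A'}}.
\]
If step \ref{st:split} had found a split at this stage, step \ref{st:choose} would have put \(\xi\) into exactly one of these two values.
So there was no split, and \(y\in W\) by Lemma~\ref{lem:split}.

For general \(y\) we may assume by \(\in\)-induction that \(y\subseteq W\), and hence that \(y\subseteq V_\beta^W\) for some ordinal \(\beta\in M\).
Take a bijection \(h\in W\) from \(V_\beta^W\) to an ordinal.
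Then \(h[y]\) is a set of ordinals lying in both models, so \(h[y]\in W\) and therefore \(y\in W\).
\end{proof}

Posets adding Cohen reals are treated by a separate construction in \cite[Theorem 17]{HWZ25}, for arbitrary \(I\) and finite supports.
Since Theorem~\ref{thm:main} puts no bound on \(I\), it covers that result as well, and extends it to other supports.

\begin{corollary}
Let \(\A\) be defined in \(M\) by finite obstacles on \(I\), and let \(\langle\Q_i : i\in I\rangle\in M\) be posets that each add a Cohen real.
Then the conclusion of Theorem~\ref{thm:HWZ} holds, with supports in any ideal of \(M\) on \(I\) containing the finite sets.
\end{corollary}

\begin{proof}
The poset \(\Add(\omega,1)\) is wide and countably infinite, so Theorem~\ref{thm:main} applies with \(\kappa=\omega\) and a catastrophic real \(z\).
\end{proof}

\begin{thebibliography}{HHKVW19}

\bibitem[Ham16]{Ham16}
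Joel~David Hamkins, \emph{Upward closure and amalgamation in the generic multiverse of a countable model of set theory}, RIMS K\^oky\^uroku \textbf{1988} (2016), 17--31, arXiv:1511.01074.

\bibitem[HHKVW19]{HHKVW19}
Miha~E. Habi\v{c}, Joel~David Hamkins, Lukas~Daniel Klausner, Jonathan Verner, and Kameryn~J. Williams, \emph{Set-theoretic blockchains}, Archive for Mathematical Logic \textbf{58} (2019), no.~7--8, 965--997.

\bibitem[HWZ25]{HWZ25}
Miha~E. Habi\v{c}, Charles Weng, and Cathy Zhang, \emph{More nonamalgamable forcing extensions}, 2025, arXiv:2505.22372.

\bibitem[KP54]{KP54}
Stephen~C. Kleene and Emil~L. Post, \emph{The upper semi-lattice of degrees of recursive unsolvability}, Annals of Mathematics (2) \textbf{59} (1954), 379--407.

\bibitem[Mos76]{Mos76}
Andrzej Mostowski, \emph{A remark on models of the G\"odel--Bernays axioms for set theory}, Sets and classes (on the work by Paul Bernays), Stud. Logic Found. Math., vol.~84, North-Holland, Amsterdam, 1976, pp.~325--340.

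\bibitem[Spe56]{Spe56}
Clifford Spector, \emph{On degrees of recursive unsolvability}, Annals of Mathematics (2) \textbf{64} (1956), 581--592.

\end{thebibliography}

\end{document}
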